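\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}

\newcommand{\Ave}{\mathcal{E}}
\newcommand{\Peak}{\mathcal{A}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\Ex}{\mathsf{E}}

\title{A Short Proof of the Low-Power Asymptotics\\ of the Poisson Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of the discrete-time Poisson channel at small average power
$\Ave$ was studied by Lapidoth, Shapiro, Venkatesan, and Wang. We give a
short, self-contained proof of their results, including the sharp constant in
the $\Ave\log\log\frac1\Ave$ law that was later found by Li. Every lower bound
follows from one inequality for on-off inputs. The main upper bound follows by
adding a small geometric sequence to the noise distribution in the duality
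bound. For constant dark current, the same inequalities determine the capacity
to within $o(\Ave)$.
\end{abstract}

\section{Introduction}

Let $\Poi_\xi(y)=e^{-\xi}\xi^y/y!$, $y=0,1,2,\ldots$, be the Poisson
distribution of mean $\xi\ge0$, where $0^0=1$. The discrete-time Poisson
channel with \emph{dark current} $\lambda\ge0$ turns an input $x\ge0$ into a
count $Y$ drawn from
\[
  W(\cdot|x)=\Poi_{\lambda+x}.
\]
It is a standard model of an optical link with a photon-counting receiver
\cite{shamai}. The input must obey an \emph{average-power constraint} and a
\emph{peak-power constraint},
\begin{equation}\label{eq:constraints}
  \Ex[X]\le\Ave \qquad\text{and}\qquad X\le\Peak \text{ almost surely},
\end{equation}
the second of which is void if $\Peak=\infty$. Our subject is the limit
$\Ave\downarrow0$ with $\Peak$ fixed.

Lapidoth, Shapiro, Venkatesan, and Wang \cite{lsvw} showed that capacity is
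asymptotic to $\Ave\log\frac1\Ave$ when $\lambda$ is proportional to $\Ave$;
for $\lambda=0$ see also Martinez \cite{martinez}. Wang and Wornell \cite{ww}
simplified the proof in this regime and found the next term. For constant
$\lambda>0$, capacity is asymptotically linear in $\Ave$ if $\Peak<\infty$, by
Verd\'u's formula for capacity per unit cost \cite{verdu}. The hard case is
constant $\lambda>0$ with $\Peak=\infty$. There \cite{lsvw} places capacity
asymptotically between $\frac12$ and $2$ times $\Ave\log\log\frac1\Ave$, and
Li \cite{li} proved that the correct factor is $1$.

In the hard case, the converses in \cite{lsvw,li} use the duality bound with
an output distribution that switches to a geometric tail at a threshold. The
resulting truncated Poisson sums are then estimated with tail bounds and
Stirling's formula. We keep these two ingredients, the noise distribution and
a geometric sequence, but we \emph{add} them, as one does with mixture codes
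in universal compression. For each input we may then discard either summand,
so no sum is ever truncated. For achievability, \cite{lsvw} expands the mutual
information separately in each regime, and \cite{li} analyzes a MAP detector
and applies Fano's inequality. We use the same on-off inputs, but treat all
regimes with the single inequality \eqref{eq:lower}. Its first step, keeping
only the divergence of the ``on'' symbol, is familiar from \cite{verdu}.

Section~\ref{sec:results} states the results. Sections~\ref{sec:lower}
and~\ref{sec:upper} contain complete proofs of the lower and upper bounds.

\section{Results}\label{sec:results}

The capacity $C(\lambda,\Ave,\Peak)$ is the supremum of $I(X;Y)$ over inputs
obeying \eqref{eq:constraints}. Logarithms are natural. Throughout, $\Ave<1$
and
\[
  L=\log\frac1\Ave .
\]

\begin{proposition}[Dark current proportional to $\Ave$ \cite{lsvw}]
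\label{pro:prop}
If $c\ge0$ and $0<\Peak\le\infty$, then
\[
  \lim_{\Ave\downarrow0}\frac{C(c\Ave,\Ave,\Peak)}{\Ave L}=1 .
\]
\end{proposition}

For $\lambda>0$ and $x>0$ put
\[
  \varphi(x)=\Bigl(1+\frac\lambda x\Bigr)\log\Bigl(1+\frac x\lambda\Bigr)-1 .
\]

\begin{proposition}[Constant nonzero dark current \cite{lsvw,li}]
\label{pro:dark}
If $\lambda>0$, then
\begin{align}
  \lim_{\Ave\downarrow0}\frac{C(\lambda,\Ave,\Peak)}{\Ave}
    &=\varphi(\Peak),\qquad 0<\Peak<\infty,\label{eq:peak}\\
  \lim_{\Ave\downarrow0}\frac{C(\lambda,\Ave,\infty)}{\Ave\log L}
    &=1.\label{eq:nopeak}
\end{align}
\end{proposition}

The limit \eqref{eq:nopeak} contains the bounds $\frac12$ and $2$ of
\cite{lsvw}. Changing two parameters in its proof gives the following
refinement, which to our knowledge is new. It is not needed for
Propositions~\ref{pro:prop} and~\ref{pro:dark}.

\begin{proposition}[Higher-order terms]\label{pro:fine}
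If $\lambda>0$, then, as $\Ave\downarrow0$,
\[
  \frac{C(\lambda,\Ave,\infty)}{\Ave}
  =\log L-\log\log L-\log\lambda-1+o(1).
\]
\end{proposition}

\section{The Lower Bounds}\label{sec:lower}

Take a finite $\zeta$ with $\Ave<\zeta\le\Peak$, and set
\[
  p=\frac\Ave\zeta,\qquad r=\frac{\lambda}{\lambda+\zeta},\qquad
  Z\sim\Poi_{\lambda+\zeta}.
\]
The input that equals $\zeta$ with probability $p$, and $0$ otherwise, obeys
\eqref{eq:constraints}. Its output distribution
$Q=p\Poi_{\lambda+\zeta}+(1-p)\Poi_\lambda$ satisfies
\[
  \frac{Q(y)}{\Poi_{\lambda+\zeta}(y)}
  =p+(1-p)e^\zeta r^y\le e^\zeta\,(p+r^y).
\]
Since
$I(X;Y)=pD(\Poi_{\lambda+\zeta}\|Q)+(1-p)D(\Poi_\lambda\|Q)
\ge pD(\Poi_{\lambda+\zeta}\|Q)$, we obtain
\begin{equation}\label{eq:lower}
  \frac{C(\lambda,\Ave,\Peak)}{\Ave}
  \ge\frac1\zeta\,\Ex\Bigl[\log\frac1{p+r^Z}\Bigr]-1 .
\end{equation}
It remains to choose $\zeta$.

\subsection{Dark Current Proportional to $\Ave$}

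Let $\lambda=c\Ave$, so that $r\le cp$, and hold $\zeta$ fixed. As in
\cite{ww}, we only distinguish whether a photon arrives. We always have
$p+r^Z\le2$. On the event $Z\ge1$, whose probability is at least
$1-e^{-\zeta}$, we have $p+r^Z\le(1+c)p$. So once $(1+c)p\le1$, the bound
\eqref{eq:lower} gives
\[
  \frac{C(c\Ave,\Ave,\Peak)}{\Ave}
  \ge\frac{1-e^{-\zeta}}{\zeta}\,\log\frac{\zeta}{(1+c)\Ave}
     -\frac{\log2}{\zeta}-1 .
\]
Divide by $L$, let $\Ave\downarrow0$, and then let $\zeta\downarrow0$. This
proves the lower bound in Proposition~\ref{pro:prop}.

\subsection{Constant Nonzero Dark Current}

If $\Peak<\infty$, take $\zeta=\Peak$. As $\Ave\downarrow0$, the logarithm in
\eqref{eq:lower}, which is at least $-\log2$, increases to $Z\log\frac1r$. By
monotone convergence, the right-hand side of \eqref{eq:lower} tends to
$\frac{\lambda+\Peak}{\Peak}\log\frac1r-1=\varphi(\Peak)$. This is the lower
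bound in \eqref{eq:peak}.

If $\Peak=\infty$, take $\zeta=L/\log L$, which tends to infinity. For small
$\Ave$ we have $1/r=1+\zeta/\lambda\le L$, so $r^\zeta\ge L^{-\zeta}=\Ave\ge p$
and hence
\[
  p+r^Z\le 2\,r^{\min\{Z,\zeta\}} .
\]
Because $Z$ has mean and variance $\lambda+\zeta$,
\[
  \Ex\bigl[\min\{Z,\zeta\}\bigr]
  \ge\zeta-\Ex\bigl[|Z-\lambda-\zeta|\bigr]\ge\zeta-\sqrt{\lambda+\zeta}.
\]
Thus \eqref{eq:lower} gives
\[
  \frac{C(\lambda,\Ave,\infty)}{\Ave}
  \ge\Bigl(1-\frac{\sqrt{\lambda+\zeta}}{\zeta}\Bigr)
      \log\Bigl(1+\frac\zeta\lambda\Bigr)-\frac{\log2}{\zeta}-1
  =\log\frac\zeta\lambda-1+o(1).
\]
As $\log\zeta=\log L-\log\log L$, this proves the lower bounds in
\eqref{eq:nopeak} and in Proposition~\ref{pro:fine}.

\section{The Upper Bounds}\label{sec:upper}

For a distribution $P$ and a positive summable sequence $R$, not necessarily
normalized, write $D(P\|R)=\sum_yP(y)\log\frac{P(y)}{R(y)}$. This quantity
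decreases when $R$ increases, and it is at most $\sum_yP(y)\log\frac1{R(y)}$.
With $S=\sum_yR(y)$, every input satisfies the duality bound (see \cite{lm})
\begin{equation}\label{eq:dual}
  I(X;Y)\le\Ex\bigl[D\bigl(W(\cdot|X)\,\|\,R\bigr)\bigr]+\log S .
\end{equation}
Indeed, the right-hand side equals $I(X;Y)+D(Q\|R/S)$, where $Q$ is the
distribution of $Y$.

\subsection{Dark Current Proportional to $\Ave$}

This case is the standard maximum-entropy argument. For $\lambda=0$ take
$R(y)=\Ave^y$. Then $D(\Poi_x\|R)\le xL$ and $S=1/(1-\Ave)$. Dark current
amounts to adding an independent Poisson variable to the output, so it cannot
increase capacity. Hence
\[
  C(c\Ave,\Ave,\Peak)\le C(0,\Ave,\infty)\le\Ave L+\log\frac1{1-\Ave}
  =\Ave L+O(\Ave),
\]
which completes the proof of Proposition~\ref{pro:prop}.\qed

\subsection{Constant Nonzero Dark Current}

The function
$D(\Poi_{\lambda+x}\|\Poi_\lambda)=(\lambda+x)\log(1+x/\lambda)-x$ is convex in
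$x$ and vanishes at $0$. For any $T>0$ it therefore lies below its chord on
$[0,T]$:
\begin{equation}\label{eq:chord}
  D(\Poi_{\lambda+x}\|\Poi_\lambda)\le x\,\varphi(T),\qquad 0\le x\le T .
\end{equation}
If $\Peak<\infty$, take $T=\Peak$ and $R=\Poi_\lambda$. As in \cite{verdu},
\eqref{eq:dual} gives $C(\lambda,\Ave,\Peak)\le\Ave\varphi(\Peak)$, and
\eqref{eq:peak} is proved.

If $\Peak=\infty$, let $0<\varepsilon<1$ and take
\[
  R(y)=\Poi_\lambda(y)+\varepsilon e^{-y},
  \qquad\text{so that}\quad \log S\le\log(1+2\varepsilon)\le2\varepsilon .
\]
For $x\le T$, discard the second summand of $R$ and use \eqref{eq:chord} to get
$D(\Poi_{\lambda+x}\|R)\le x\varphi(T)$. For $x>T$, discard the first summand
to get
\[
  D(\Poi_{\lambda+x}\|R)\le\log\frac1\varepsilon+\lambda+x
  \le x\Bigl(1+\frac{\lambda+\log(1/\varepsilon)}{T}\Bigr).
\]
Both bounds are linear in $x$, so \eqref{eq:dual} and $\Ex[X]\le\Ave$ yield
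\begin{equation}\label{eq:upper}
  \frac{C(\lambda,\Ave,\infty)}{\Ave}
  \le\max\Bigl\{\varphi(T),\ 1+\frac{\lambda+\log(1/\varepsilon)}{T}\Bigr\}
     +\frac{2\varepsilon}{\Ave}.
\end{equation}
Note that $\varphi(T)=\log(T/\lambda)-1+o(1)$ as $T\to\infty$. With
$\varepsilon=\Ave$ and $T=L$, the right-hand side of \eqref{eq:upper} is
$\log L+O(1)$. This proves \eqref{eq:nopeak} and completes the proof of
Proposition~\ref{pro:dark}.\qed

\medskip
For Proposition~\ref{pro:fine}, fix $a>1$ and use instead
$\varepsilon=\Ave/L$ and $T=aL/\log L$. The last term of \eqref{eq:upper} is
now $2/L=o(1)$. The two entries of the maximum are
\[
  \log L-\log\log L+\log\frac a\lambda-1+o(1)
  \qquad\text{and}\qquad \frac{\log L}{a}+O(1),
\]
and the first is the larger for small $\Ave$. Letting $\Ave\downarrow0$ and
then $a\downarrow1$ gives the required upper bound.\qed

\end{document}
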